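\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{fullpage,microtype,hyperref}

\algtext*{EndWhile}
\algtext*{EndIf}
\algtext*{EndFor}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\title{A Truly Subcubic Algorithm for the Ranked Pairs Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a truly subcubic algorithm for Tideman's Ranked Pairs voting rule and, more generally, for the greedy maximal acyclic subgraph of a weighted digraph. The algorithm is always correct and takes $\Ot(n^{(3+\omega)/2})$ expected time, where $n$ is the number of candidates and $\omega$ is the matrix multiplication exponent. This is $O(n^{2.686})$, and $O(n^{2.626})$ with the recently announced bound $\omega\le 9/4$. To our knowledge, the best previous bound was $O(n^3)$, by incremental transitive closure [Italiano 1986]. The new bound equals the best published one for the $(\max,\min)$-matrix product [Duan, Pettie 2009]. We also show that finding just the winner is at least as hard as testing whether a $(\max,\min)$-product is entrywise at least a given matrix.
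\end{abstract}

\section{Introduction}\label{intro}

Given a directed graph with real edge weights, scan the edges from heaviest to lightest, and \emph{lock} each edge unless it forms a directed cycle with edges locked before it. The locked edges form the \emph{greedy maximal acyclic subgraph}. This definition comes from voting. Take one vertex for each candidate, and draw an edge $(a,b)$ of weight $w$ if $a$ beats $b$ by a margin of $w$ votes. The locked edges then determine a ranking of all candidates, whose first element is the winner. This is the \emph{Ranked Pairs} rule, introduced by Tideman~\cite{tideman} in 1987. It elects a Condorcet winner whenever there is one, and with a suitable tie-breaking order it is independent of clones~\cite{zavist}. As usual, ties are broken by a given rule; deciding whether a candidate wins under \emph{some} tie-breaking order is NP-complete~\cite{brill}.

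The \textit{Incremental Transitive Closure} problem gives the standard way to evaluate the rule. Italiano's data structure~\cite{italiano} handles $m$ insertions in $O(mn)$ total time, which is $O(n^3)$ for an election. This remains the best bound for incremental transitive closure (see~\cite{dosv}), and a truly subcubic online algorithm would refute the Online Matrix--Vector conjecture~\cite{hkns}. We know of no earlier $O(n^{3-\varepsilon})$-time algorithm for Ranked Pairs, even for finding the winner.

The \textit{Incremental Cycle Detection} problem can be solved much faster, in $\Ot(n^2)$ total time~\cite{bfgt} and even in $m^{1+o(1)}$ time~\cite{cklmp}. These algorithms either stop at the first cycle or contract it. Their amortized bounds do not cover an edge which closes a cycle and is then thrown away, and Ranked Pairs may throw away $\Theta(n^2)$ edges.

The \textit{All Pairs Bottleneck Paths} problem is the offline form of incremental transitive closure. Vassilevska, Williams and Yuster~\cite{vwy} solved it in truly subcubic time, and Duan and Pettie~\cite{dp} improved the bound to $\Ot(n^{(3+\omega)/2})$ by a balancing technique. Duan, Jin and Wu~\cite{djw} reached the same bound for all pairs non-decreasing paths. The Schulze rule~\cite{schulze}, a close relative of Ranked Pairs, is defined by bottleneck paths, so it can be evaluated in subcubic time; Sornat, Vassilevska Williams and Xu~\cite{svx} find its winners in $\Ot(n^2)$ time. All of these algorithms need to know the graph in advance. In Ranked Pairs a path may use only locked edges, and whether an edge is locked depends on all earlier decisions.

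\subsection{Our results}

We show that this dependence does not force cubic time.

\begin{theorem}\label{main}
The greedy maximal acyclic subgraph of a simple digraph on $n$ vertices can be computed by a Las Vegas algorithm in $\Ot(n^{(3+\omega)/2})$ expected time. In particular, the Ranked Pairs ranking of $n$ candidates can be computed from their pairwise margins in this time.
\end{theorem}

Our starting point is the method of Duan, Jin and Wu~\cite{djw}. They sweep through the edges in order of weight and perform the cheap relaxations at once. Expensive relaxations are postponed to the end of a range of weights, where a balanced matrix product locates the useful ones, and the remaining scans are charged to the pairs settled in that range.

For Ranked Pairs, postponing the expensive work means that we must decide about an edge before we know whether it closes a cycle. The new ingredient is a way to \emph{guess} these decisions while being wrong only $\Ot(n^{(3-\omega)/2})$ times in the whole run. We keep a tentative ranking of a small random sample of the vertices, and throw away any edge whose locking would create a path contradicting it. The other edges turn out to be cheap to decide exactly. The postponed matrix product checks the guesses, and each wrong guess rules out a constant fraction of the possible rankings of the sample.

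The second result explains why the exponent $(3+\omega)/2$ appears. The $(\max,\min)$-product is defined by $(A\otimes B)_{i,j}=\max_k\min(A_{i,k},B_{k,j})$.

\begin{theorem}\label{hard}
Given real $n\times n$ matrices $A,B,C$, deciding whether $A\otimes B\ge C$ holds entrywise reduces in $O(n^2\log n)$ time to finding the Ranked Pairs winner of a weighted tournament on $3n+2$ vertices.
\end{theorem}

We know of no way to perform this test faster than computing the product. This is evidence about the difficulty of improving Theorem~\ref{main}, not a proof of optimality.

\subsection{Organization of this paper}

Section~\ref{prelim} fixes notation and divides the pairs of vertices into light and heavy ones. Section~\ref{BT} develops the subroutines, and Section~\ref{AA} combines them to prove Theorem~\ref{main}. Theorem~\ref{hard} is proved in Section~\ref{reduction}. Appendix~\ref{adaptive} treats the case in which the next edge is chosen in response to earlier decisions.

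\section{Preliminaries}\label{prelim}

\subsection{Basic definitions}

\paragraph*{Ranked Pairs problem}
Let $|V|=n\ge2$. After sorting and breaking ties, the input is a list $e_1,\dots,e_m$ of distinct ordered pairs of distinct vertices, so $m<n^2$. For a digraph $H$ on $V$, let $R(H)$ be the set of pairs $(u,v)$ such that $H$ has a path from $u$ to $v$. Empty paths count, so $(u,u)\in R(H)$. Let $G_0$ have no edges, and for $e_t=(a,b)$ put
\[
G_t=\begin{cases}
G_{t-1} & \text{if }(b,a)\in R(G_{t-1})\quad\text{($e_t$ is \emph{skipped})},\\
G_{t-1}+e_t & \text{otherwise}\quad\text{($e_t$ is \emph{locked})}.
\end{cases}
\]
The task is to compute $G_m$. If every two vertices are joined by an edge of the list, then every two vertices are joined by a path of $G_m$. Thus $G_m$ has a unique topological order, which is the ranking.

We write $R_t=R(G_t)$. The \emph{interval} of $(u,v)$ at time $t$ is
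\[
I_t(u,v)=\{w : (u,w)\in R_t\text{ and }(w,v)\in R_t\}.
\]
It can only grow with $t$. The graphs $G_t$ and their intervals depend on the input alone.

\paragraph*{Matrix multiplication and parameters}
We work on a word RAM, and $\Ot$ hides factors polylogarithmic in $n$. Throughout, $\omega\in[2,3)$ is any constant such that two Boolean $n\times n$ matrices can be multiplied in $\Ot(n^\omega)$ time. One may take $\omega=2.3714$~\cite{advxxz}, or any $\omega>9/4$ by the preprint~\cite{openai}. Repeated squaring computes $R(H)$ in $\Ot(n^\omega)$ time. We set
\[
d=\big\lceil n^{(\omega-1)/2}\big\rceil,\qquad
g=\min\big(n,\lceil 8(n/d)\ln n\rceil\big),\qquad
W=nd^2 .
\]
Then $d\ge\sqrt n$, $\;n/d\le g=\Ot(n^{(3-\omega)/2})$, and $W=\Theta(n^\omega)$.

\subsection{Na\"ive algorithm}

Algorithm~\ref{naive} maintains the whole relation $R=R_t$. Each pair $(u,b)$ enters the innermost loop at most once, so the running time is $O(n^3)$.

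\begin{algorithm}[ht]
\caption{Maintaining the whole closure}\label{naive}
\begin{algorithmic}[1]
\State $R\gets\{(u,u):u\in V\}$
\For{$(a,b)=e_1,\dots,e_m$}
  \If{$(b,a)\notin R$}
    \State Lock $(a,b)$
    \For{every $u$ with $(u,a)\in R$ and $(u,b)\notin R$}
      \For{every $v$ with $(b,v)\in R$}
        \State Add $(u,v)$ to $R$
      \EndFor
    \EndFor
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

The time is lost on pairs $(u,v)$ that are rediscovered through many different middle vertices, that is, on pairs with a large interval. We will avoid these pairs.

\subsection{Classifying pairs according to a sample}

Let $S$ be a uniformly random set of $g$ vertices, chosen once. Call $S$ \emph{good} if it meets every interval $I_t(u,v)$ of size at least $d$.

\begin{lemma}\label{sample}
$S$ is good with probability at least $1-n^{-6}$.
\end{lemma}
\begin{proof}
This is clear if $g=n$. Otherwise, for each of the $n^2$ pairs it suffices to meet its first interval of size at least $d$. This fixed set is missed with probability at most $(1-d/n)^g\le n^{-8}$.
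\end{proof}

Bernstein and Chechik~\cite{bc} compare the sampled ancestors and descendants of two vertices to prune the search for a cycle. We use the sample together with a ranking of it. Let $\pi:S\to\{1,\dots,g\}$ be any bijection and let $H$ be an acyclic digraph on $V$. We do not require $\pi$ to agree with $H$. Define the \emph{labels}
\[
\alpha(v)=\max\{\pi(s): s\in S,\ (s,v)\in R(H)\},\qquad
\beta(u)=\min\{\pi(s): s\in S,\ (u,s)\in R(H)\},
\]
where the empty maximum is $0$ and the empty minimum is $g+1$. Both labels are non-decreasing along paths of $H$. An ordered pair $(u,v)$, whether or not it lies in $R(H)$, is
\begin{itemize}
\item \emph{light} if $\alpha(v)<\beta(u)$,
\item \emph{heavy} if $\alpha(v)\ge\beta(u)$.
\end{itemize}

\begin{observation}\label{obs}
For a fixed $\pi$ the following hold.
\begin{enumerate}
\item[(a)] A pair which is light after an edge is added to $H$ was light before.
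\item[(b)] If $(u,v)$ is light and $(u,u'),(v',v)\in R(H)$, then $(u',v')$ is light.
\item[(c)] If $(u,v)$ is light, then no path from $u$ to $v$ contains a vertex of $S$.
\item[(d)] If $(b,a)$ is heavy, then $s=\pi^{-1}(\alpha(a))$ and $s'=\pi^{-1}(\beta(b))$ are defined. If moreover $(b,a)\notin R(H)$, then $\pi(s)>\pi(s')$, and $H+(a,b)$ has a path from $s$ to $s'$.
\end{enumerate}
\end{observation}
\begin{proof}
(a) Adding an edge cannot decrease $\alpha$ or increase $\beta$.

(b) We have $\alpha(v')\le\alpha(v)<\beta(u)\le\beta(u')$.

(c) Such a vertex $s$ would give $\alpha(v)\ge\pi(s)\ge\beta(u)$.

(d) We have $1\le\beta(b)\le\alpha(a)\le g$, so $s$ and $s'$ exist, and $(s,a),(b,s')\in R(H)$. If $s=s'$ then $(b,a)\in R(H)$. Otherwise $\pi(s)>\pi(s')$. The edge $(a,b)$ joins the two paths.
\end{proof}

\subsection{Outline of our algorithm}

The algorithm works in rounds. A round starts from a correct graph $G_{t_0}$ and a ranking $\pi$, and runs Algorithm~\ref{naive} on the light pairs only. An edge $(a,b)$ is decided exactly if $(b,a)$ is light. If $(b,a)$ is heavy, we guess that the edge should be skipped. By Observation~\ref{obs}(c), light pairs have small intervals, so this part is cheap. After about $W$ units of work we stop and check the guesses by matrix multiplication. If one was wrong, we discard everything after it, and Observation~\ref{obs}(d) gives two sampled vertices which $\pi$ ranks incorrectly. Each round takes $\Ot(n^\omega)$ time, and there will be $\Ot(g)$ rounds.

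\section{Basic techniques}\label{BT}

We need three subroutines. The first checks the guesses of a round, the second maintains the light pairs, and the third chooses $\pi$.

\subsection{Balancing}\label{balancing}

The next lemma combines the row and column balancing of Duan and Pettie~\cite{dp} with the charging of scans to newly settled pairs from~\cite{djw}. We include the proof of the form we need. An entry of a matrix is called \emph{timed} if it is positive and finite.

\begin{lemma}\label{product}
Let $D$ be an $n\times n$ matrix with entries in $\{0,1,\dots,n^2\}\cup\{\infty\}$. Let $N$ be a set of at most $nd$ positions which contains the positions of all timed entries. Then the values
\[
X_{u,v}=\min\{D_{u,w} : D_{u,w}\text{ is timed and }D_{w,v}\le D_{u,w}\},\qquad (u,v)\in N,
\]
where $\min\emptyset=\infty$, can be computed in $\Ot(n^\omega+nd^2)$ time.
\end{lemma}
\begin{proof}
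Sort the timed entries of each row in non-decreasing order,and cut the list into consecutive \emph{row segments} of $d$ entries, the last possibly shorter. There are at most $n+|N|/d\le2n$ row segments. Form at most $2n$ \emph{column segments} in the same way.

We first compute the Boolean matrix $Z$ in which $Z_{\rho,v}=1$ if and only if the row segment $\rho$ contains a position $(u,w)$ with $D_{w,v}\le D_{u,w}$. For a segment $\gamma$ of column $w$, let $\min\gamma$ and $\max\gamma$ be its extreme values, and put
\[
P_{\rho,\gamma}=\begin{cases}1&\text{$\rho$ and $\gamma$ share a position},\\0&\text{otherwise},\end{cases}
\qquad
Q_{\gamma,v}=\begin{cases}1&D_{w,v}\le\min\gamma,\\0&\text{otherwise}.\end{cases}
\]
Start with the Boolean product $Z=PQ$. Then, for each timed entry $D_{w,v}$, look for a segment $\gamma$ of column $w$ with $\min\gamma<D_{w,v}\le\max\gamma$. There is at most one, because the segments are sorted. For each position $(u,w)$ of this segment with $D_{w,v}\le D_{u,w}$, set $Z_{\rho,v}=1$, where $\rho$ is the row segment containing $(u,w)$.

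Every $1$ written in this way is correct. Conversely, suppose $D_{w,v}\le D_{u,w}$, where $(u,w)$ lies in the segments $\rho$ and $\gamma$. If $D_{w,v}\le\min\gamma$, the product sets $Z_{\rho,v}$. Otherwise $0<\min\gamma<D_{w,v}\le\max\gamma<\infty$, so $D_{w,v}$ is timed and the scan sets $Z_{\rho,v}$. The product takes $\Ot(n^\omega)$ time, and the scans take $\Ot(|N|d)$ time.

For $(u,v)\in N$, find the first segment $\rho$ of row $u$ with $Z_{\rho,v}=1$. If there is none, then $X_{u,v}=\infty$. Otherwise the minimum is attained in $\rho$, and we scan its at most $d$ entries. This reads each entry of $Z$ at most once and takes $O(n^2+|N|d)$ time in total.
\end{proof}

\begin{lemma}\label{timed}
Let $J_0\subseteq J_1\subseteq\dots\subseteq J_\ell$, with $\ell\le n^2$, be digraphs on $V$, each obtained from the previous one by adding at most one edge. If $|R(J_\ell)\setminus R(J_0)|\le nd$, then in $\Ot(n^\omega+nd^2)$ time we can find, for every $(u,v)\in R(J_\ell)$, the least $i$ with $(u,v)\in R(J_i)$.
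\end{lemma}
\begin{proof}
Compute $N=R(J_\ell)\setminus R(J_0)$. Set $D_{u,v}=0$ for $(u,v)\in R(J_0)$. For any other pair, set $D_{u,v}=i$ if $(u,v)$ is the edge added in $J_i$, and $D_{u,v}=\infty$ if it is never added. The required value is the minimum, over all walks from $u$ to $v$, of the largest entry on the walk. The diagonal is zero, so we obtain it by applying $\lceil\log_2n\rceil$ times the simultaneous replacement
\[
D_{u,v}\gets\min_w\max(D_{u,w},D_{w,v}).
\]
Since $R(J_0)$ and $R(J_\ell)$ are transitive, the zero entries always form $R(J_0)$, and the entries outside $R(J_\ell)$ stay infinite. Hence all timed entries lie in $N$, and only the entries in $N$ need to be recomputed.

For $(u,v)\in N$, the larger of $D_{u,w}$ and $D_{w,v}$ is never zero, so it is timed whenever it is finite. Lemma~\ref{product} for $D$ handles the vertices $w$ with $D_{w,v}\le D_{u,w}$. The same lemma for the transposes of $D$ and $N$ handles those with $D_{u,w}\le D_{w,v}$. We take the smaller result.
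\end{proof}

\subsection{Light pairs}\label{light}

Fix $\pi$. We maintain an acyclic graph $H$, its labels, and a set $K$ of pairs such that
\begin{equation}\label{inv}
K\subseteq R(H),\qquad\text{and $K$ contains every light pair of $R(H)$.}
\end{equation}
Both $H$ and $K$ are stored as Boolean matrices. In addition, each vertex $w$ has two balanced search trees:
\[
\Out(w)=\{v:(w,v)\in K\}\text{, ordered by }\alpha(v),\qquad
\In(w)=\{u:(u,w)\in K\}\text{, ordered by }\beta(u).
\]

\paragraph*{Initialization}
Given $H$, compute $K=R(H)$, the labels and the trees. This takes $\Ot(n^\omega)$ time.

\paragraph*{Updating labels}
Suppose an edge $(a,b)$ is added and creates no cycle. The vertices whose $\alpha$-label changes are the descendants $v$ of $b$ (including $b$) with $\alpha(v)<\alpha(a)$, and their new label is $\alpha(a)$. Labels are non-decreasing along paths, so we find these vertices by a search from $b$ which enters only vertices with label below $\alpha(a)$. For each of them we scan its row of the adjacency matrix and move it within the at most $n$ trees that use this label. The $\beta$-labels are lowered to $\beta(b)$ by a symmetric backward search from $a$. Each label change costs $O(n\log n)$ time.

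\paragraph*{Processing an edge}
See Algorithm~\ref{step}. Its two loops are range searches in the trees, so they never enumerate a heavy pair.

\begin{algorithm}[ht]
\caption{\textsc{Step}$(a,b)$}\label{step}
\begin{algorithmic}[1]
\If{$(b,a)$ is heavy}
  \State Skip $(a,b)$ as a \emph{guess}, and record the \emph{witness} $\big(\pi^{-1}(\alpha(a)),\pi^{-1}(\beta(b))\big)$
\ElsIf{$(b,a)\in K$}
  \State Skip $(a,b)$
\Else
  \State Add $(a,b)$ to $H$ and update the labels
  \For{every $u\in\In(a)$ with $\beta(u)>\alpha(b)$}\label{outer}
    \If{$(u,b)\notin K$}\label{test}
      \For{every $v\in\Out(b)$ with $\alpha(v)<\beta(u)$}\label{inner}
        \State Add $(u,v)$ to $K$ and to the trees, unless it is present
      \EndFor
    \EndIf
  \EndFor
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{stepcorrect}
\textsc{Step} keeps $H$ acyclic and preserves~\eqref{inv}. Unless it makes a guess, it adds $(a,b)$ if and only if $(b,a)\notin R(H)$.
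\end{lemma}
\begin{proof}
If no guess is made, then $(b,a)$ is light, and by~\eqref{inv} it lies in $K$ exactly when it lies in $R(H)$. This proves the second statement and acyclicity.

It remains to check~\eqref{inv} when the edge is added. Let $H'=H+(a,b)$. Every pair put into $K$ lies in $R(H')$. As $H'$ is acyclic, such a pair $(u,v)$ has $u\ne b$ and $v\ne a$, so $\In(a)$ and $\Out(b)$ do not change during the loops.

Let $(u,v)\in R(H')$ be light in $H'$. If $(u,v)\in R(H)$, it is already in $K$ by Observation~\ref{obs}(a). Otherwise $(u,a),(b,v)\in R(H)$ and $(u,b)\notin R(H)$. By Observation~\ref{obs}(b), the pairs $(u,a)$, $(u,b)$ and $(b,v)$ are light in $H'$, and therefore in $H$. So $u\in\In(a)$ and $v\in\Out(b)$. Line~\ref{outer} enumerates $u$, the test in Line~\ref{test} succeeds, and Line~\ref{inner} enumerates $v$.
\end{proof}

\paragraph*{Complexity}
Define the \emph{work} of a call to \textsc{Step} to be $1$, plus $n$ for each label change, plus the number of iterations of the loops in Lines~\ref{outer} and~\ref{inner}. A call has work $O(n^2)$, and takes $O(\log n)$ time per unit of work.

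The next bound must survive the changes of $\pi$, which can make a heavy pair light again. We therefore charge the work to objects that do not depend on $\pi$.

\begin{lemma}\label{charge}
There are numbers $c_1,\dots,c_m$, depending only on the input and on $S$, such that any call $\textsc{Step}(e_t)$ made with $H=G_{t-1}$ has work at most $c_t$. This holds for every $\pi$ and every $K$ satisfying~\eqref{inv}. If $S$ is good, then
\[
\sum_{t=1}^m c_t\le n^2+2n^2g+2n^2d .
\]
\end{lemma}
\begin{proof}
Let $N_t=R_t\setminus R_{t-1}$. Call a triple $(u,w,v)$ \emph{short at time $t$} if $w\in I_t(u,v)$ and $I_t(u,v)\cap S=\emptyset$. Among the triples short at time $t$, let $A_t$ consist of those with $(w,v)=e_t$, and let $B_t$ consist of those with $(u,w)\in N_t$. Put
\[
c_t=1+n\,|N_t\cap(S\times V)|+n\,|N_t\cap(V\times S)|+|A_t|+|B_t| .
\]
A call which skips $e_t=(a,b)$ has work $1$. If it adds $e_t$, then the new graph is $G_t$ by Lemma~\ref{stepcorrect}, and we account for its work as follows.
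\begin{itemize}
\item If $\alpha(v)$ changes to $\pi(s)$, then $(s,v)\in N_t$. If $\beta(u)$ changes to $\pi(s)$, then $(u,s)\in N_t$. Each label changes at most once in the call.
\item If Line~\ref{outer} enumerates $u$, then $a\in I_t(u,b)$ and $(u,b)$ is light in $G_t$. By Observation~\ref{obs}(c), $(u,a,b)\in A_t$.
\item If Line~\ref{inner} enumerates $v$ for this $u$, then $(u,b,v)$ is short at time $t$ for the same reason. The pair $(u,b)$ was light in $G_{t-1}$ and was not in $K$, so it is not in $R_{t-1}$. Hence $(u,b,v)\in B_t$.
\end{itemize}
Thus the work is at most $c_t$.

The sets $N_t$ are disjoint, so the second and third terms of $c_t$ each sum to at most $n^2g$. The sets $A_t$ are pairwise disjoint because the edges are distinct, and the sets $B_t$ are pairwise disjoint because the $N_t$ are. Finally, fix $(u,v)$. Its intervals which avoid $S$ are nested, and if $S$ is good the largest of them has fewer than $d$ vertices. So at most $n^2d$ triples are ever short, which bounds both $\sum_t|A_t|$ and $\sum_t|B_t|$.
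\end{proof}

\subsection{Heavy pairs}\label{heavy}

A wrong guess tells us the true relative order of two sampled vertices. We collect these facts in an acyclic set $F\subseteq S\times S$. Let $\mathcal L(F)$ be the set of linear orders of $S$ in which $s$ precedes $s'$ for all $(s,s')\in F$. We want a ranking $\pi$ such that any fact contradicting it shrinks $\mathcal L(F)$ by a constant factor.

This is the approximate halving strategy for learning a total order, studied by Goldman, Rivest and Schapire~\cite{grs}. The centroid argument below is of the kind used by Kahn and Linial~\cite{kl}. We use two known results.

\begin{theorem}[Bubley and Dyer~\cite{bd}]\label{mixing}
Given a partial order on $g$ elements, one can sample a linear extension from a distribution within total variation distance $0.01$ of the uniform one in $g^3\log^{O(1)}g$ time.
\end{theorem}

\begin{theorem}[Gr\"unbaum~\cite{grunbaum}]\label{centroid}
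A closed halfspace which contains the centroid of a convex body contains at least a $1/e$ fraction of its volume.
\end{theorem}

\begin{lemma}\label{rank}
There is a randomized procedure $\textsc{Rank}(F)$ which returns a bijection $\pi:S\to\{1,\dots,g\}$ in $\Ot(g^3)$ time. With probability at least $1-n^{-8}$, all $s,s'\in S$ with $\pi(s)>\pi(s')$ satisfy
\[
|\mathcal L(F\cup\{(s,s')\})|\le0.9\,|\mathcal L(F)| .
\]
\end{lemma}
\begin{proof}
Let $p(s,s')$ be the fraction of the orders in $\mathcal L(F)$ in which $s$ precedes $s'$. Draw $O(\log n)$ independent samples by Theorem~\ref{mixing}, and let $\hat p(s,s')$ be the corresponding fraction among them. Let $\Gamma$ be the digraph on $S$ with the edges $(s,s')$ such that $\hat p(s,s')\ge0.8$. Return a topological order of $\Gamma$, or an arbitrary order if $\Gamma$ has a cycle.

By Hoeffding's inequality and a union bound, with probability at least $1-n^{-8}$ we have $|\hat p-p|\le0.1$ for all pairs. Assume this. Consider the order polytope
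\[
\mathcal P=\{y\in[0,1]^S : y_s\le y_{s'}\text{ for all }(s,s')\in F\},
\]
and let $\bar y$ be its centroid. Up to boundaries, $\mathcal P$ is the disjoint union of one simplex of volume $1/g!$ for each order in $\mathcal L(F)$. So $p(s,s')$ is the fraction of its volume in which $y_s<y_{s'}$. If $s\ne s'$ and $\bar y_s\ge\bar y_{s'}$, Theorem~\ref{centroid} gives $p(s,s')\le1-1/e<0.7$, and $(s,s')$ is not an edge of $\Gamma$. Therefore $\bar y$ strictly increases along every edge, and $\Gamma$ is acyclic.

If $\pi(s)>\pi(s')$, then $(s,s')$ is not an edge of $\Gamma$. So $\hat p(s,s')<0.8$ and $p(s,s')<0.9$.
\end{proof}

\section{Main algorithm and analysis}\label{AA}

\subsection{Main algorithm}

Algorithm~\ref{mainalg} puts the subroutines together. A \emph{round} is one iteration of its while-loop. Within a round, $H_t$ denotes the graph $H$ after $e_t$ has been processed, and $H_{t_0}=G$. These graphs are stored as a list of added edges. A guess made on $e_t=(a,b)$ is \emph{wrong} if $(b,a)\notin R(H_{t-1})$.

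\begin{algorithm}[ht]
\caption{Main algorithm}\label{mainalg}
\begin{algorithmic}[1]
\State Sample $S$; let $G$ have no edges; $t_0\gets0$; $F\gets\emptyset$; $\pi\gets\textsc{Rank}(F)$
\While{$t_0<m$}
  \State Initialize the structure of Section~\ref{light} with $H=G$ and $\pi$\label{init}
  \State Call \textsc{Step} on $e_{t_0+1},e_{t_0+2},\dots$ until the work of the round reaches $W$ or the list ends\label{run}
  \State Let $e_{t_1}$ be the last edge processed
  \State Find the largest $t_2\in\{t_0+1,\dots,t_1\}$ with $|R(H_{t_2-1})\setminus R(G)|\le nd$\label{cut}
  \State Apply Lemma~\ref{timed} to $H_{t_0},\dots,H_{t_2-1}$, and check all guesses on $e_{t_0+1},\dots,e_{t_2}$\label{check}
  \If{one of these guesses is wrong}
    \State Let the first wrong guess be on $e_t$, with witness $(s,s')$
    \State $G\gets H_{t-1}+e_t$; $t_0\gets t$
    \State $F\gets F\cup\{(s,s')\}$; $\pi\gets\textsc{Rank}(F)$
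  \Else
    \State $G\gets H_{t_2}$; $t_0\gets t_2$
  \EndIf
\EndWhile
\State \Return $G$
\end{algorithmic}
\end{algorithm}

In Line~\ref{run}, the last call to \textsc{Step} is always completed. Line~\ref{cut} is needed because a small amount of work can connect very many heavy pairs. The value $t_0+1$ always qualifies there, and the closures grow with $t$, so we find $t_2$ by binary search with $O(\log n)$ closure computations. In Line~\ref{check}, Lemma~\ref{timed} tells us when each pair enters the closure, after which each guess is checked in constant time.

\subsection{Correctness}

\begin{lemma}\label{correct}
For every outcome of the random choices, the following hold. Each round increases $t_0$. Before and after each round, $G=G_{t_0}$, and $F$ consists of pairs of distinct vertices in $R_m$. Each pair $(s,s')$ added to $F$ satisfies $\pi(s)>\pi(s')$ for the ranking $\pi$ used in that round.
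\end{lemma}
\begin{proof}
The new value of $t_0$ lies in $\{t_0+1,\dots,t_2\}$. For the other claims we use induction on the rounds. Suppose $H_{t-1}=G_{t-1}$. If \textsc{Step} makes no guess on $e_t$, then $H_t=G_t$ by Lemma~\ref{stepcorrect}. If it makes a guess which is not wrong, then $e_t$ is rightly skipped, and again $H_t=G_t$. So if no guess up to $t_2$ is wrong, then $H_t=G_t$ for all $t_0\le t\le t_2$.

Otherwise let the first wrong guess be on $e_t=(a,b)$. Then $H_{t-1}=G_{t-1}$ and $(b,a)\notin R_{t-1}$, so $G_t=H_{t-1}+e_t$. By Observation~\ref{obs}(d), the witness satisfies $\pi(s)>\pi(s')$ and $(s,s')\in R_t\subseteq R_m$.
\end{proof}

In particular, any topological order of $G_m$ restricts to an element of $\mathcal L(F)$. So $F$ is always acyclic, as \textsc{Rank} requires. The algorithm stops after at most $m$ rounds and returns $G_m$.

\subsection{Running time}

\begin{lemma}\label{roundtime}
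Every round takes $\Ot(n^\omega)$ time.
\end{lemma}
\begin{proof}
Lines~\ref{init} and~\ref{cut} take $\Ot(n^\omega)$ time. Line~\ref{run} performs $W+O(n^2)$ work. Line~\ref{check} takes $\Ot(n^\omega+nd^2)$ time, and $nd^2=W=O(n^\omega)$. Finally, \textsc{Rank} takes $\Ot(g^3)=\Ot(n^{3/2})$ time.
\end{proof}

\begin{lemma}\label{rounds}
With probability at least $1-2n^{-6}$, there are $O(g\log n)$ rounds.
\end{lemma}
\begin{proof}
There are at most $m+1\le n^2$ calls to \textsc{Rank}, each with fresh random bits. By Lemmas~\ref{sample} and~\ref{rank}, with probability at least $1-2n^{-6}$ the sample is good and every call meets its guarantee. Assume this. Each round other than the last is of one of three kinds.
\begin{itemize}
\item \emph{A wrong guess is found.} By Lemmas~\ref{correct} and~\ref{rank}, the round multiplies $|\mathcal L(F)|$ by at most $0.9$. This number starts at $g!$ and is always at least $1$. So there are $O(g\log g)$ such rounds.

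\item \emph{No wrong guess is found, and $t_2<t_1$.} Then $H_{t_2}=G_{t_2}$, and the maximality of $t_2$ gives $|R_{t_2}\setminus R_{t_0}|>nd$. The closure of $G$ never shrinks, so there are at most $n/d\le g$ such rounds.

\item \emph{No wrong guess is found, and $t_2=t_1<m$.} Then the work of the round is at least $W$, and each of its calls $\textsc{Step}(e_t)$ was made with $H=G_{t-1}$. By Lemma~\ref{charge}, $\sum_{t_0<t\le t_1}c_t\ge W$. These ranges of $t$ are disjoint for different rounds. As $d^2\ge n$, the number of such rounds is at most
\[
\frac{n^2+2n^2g+2n^2d}{nd^2}\le 1+2g+\frac{2n}{d}=O(g).\qedhere
\]
\end{itemize}
\end{proof}

After a wrong guess the graphs $H_t$ depend on $S$, and their intervals need not be met by it. The analysis uses nothing about these graphs except the limits imposed in Lines~\ref{run} and~\ref{cut}.

\begin{proof}[Proof of Theorem~\ref{main}]
Sorting the edges takes $O(n^2\log n)$ time. The output is correct by Lemma~\ref{correct}. There are always fewer than $n^2$ rounds, so by Lemma~\ref{rounds} their expected number is $O(g\log n)$. By Lemma~\ref{roundtime}, the expected running time is
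\[
\Ot(g\cdot n^\omega)=\Ot\big(n^{(3-\omega)/2+\omega}\big)=\Ot\big(n^{(3+\omega)/2}\big).
\]
The same bound holds with probability at least $1-2n^{-6}$. A topological sort of $G_m$ gives the ranking.
\end{proof}

\section{Reduction from testing a \texorpdfstring{$(\max,\min)$}{(max,min)}-product}\label{reduction}

\begin{proof}[Proof of Theorem~\ref{hard}]
Take vertices $x_i,y_k,z_j$ for $1\le i,j,k\le n$, and two more vertices $p$ and $q$. List the edges in four groups.
\begin{enumerate}
\item All edges $(p,z_j)$ and $(x_i,q)$.
\item The edges $(x_i,y_k)$ with value $A_{i,k}$, the edges $(y_k,z_j)$ with value $B_{k,j}$, and the \emph{test edges} $(z_j,x_i)$ with value $C_{i,j}$. They are sorted by non-increasing value, with test edges last among equal values.
\item The edge $(q,p)$.
\item One edge for each remaining pair of vertices, directed away from $p$ if the pair contains $p$, and arbitrarily otherwise.
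\end{enumerate}
Give the edges distinct positive weights which decrease along the list. This is a weighted tournament, and it is built in $O(n^2\log n)$ time.

As long as no test edge has been locked, all other edges of the first two groups are locked, since they go forward in the order $p,\{x_i\},\{y_k\},\{z_j\},q$. During this period every path from $x_i$ to $z_j$ has the form $x_i\to y_k\to z_j$. So the test edge $(z_j,x_i)$ is skipped if and only if $\min(A_{i,k},B_{k,j})\ge C_{i,j}$ for some $k$. It follows that no test edge is ever locked if and only if $A\otimes B\ge C$.

If a test edge $(z_j,x_i)$ is locked, the path $p\to z_j\to x_i\to q$ makes us skip $(q,p)$. No other edge enters $p$, so $p$ wins. If no test edge is locked, then $p$ does not reach $q$ when $(q,p)$ is scanned. This edge is locked, and $p$ does not win. Hence $A\otimes B\ge C$ if and only if $p$ is not the winner.
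\end{proof}

With $A,B$ zero-one matrices and $C$ the all-ones matrix, the test is the Orthogonal Vectors problem for $n$ vectors of dimension $n$. So an $\Ot(n^2)$ bound for the winner, as is known for the Schulze rule~\cite{svx}, would solve that problem in nearly linear time.

\appendix

\section{Handling adaptive orders}\label{adaptive}

A tie-breaking rule, or a greedy heuristic that builds an acyclic graph, may choose its next edge according to which earlier edges were locked. We model it as a program which calls $\textsc{Lock}(a,b)$ on an initially empty graph with $n$ vertices. The call adds the edge if this creates no cycle, and reports whether it did.

\begin{theorem}
Suppose a deterministic word-RAM program takes $T$ steps when each call to \textsc{Lock} counts as one step. Then its output can be computed by a Las Vegas algorithm in $\Ot(T+n^{(3+\omega)/2})$ expected time.
\end{theorem}
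\begin{proof}
A repeated call has the same answer as before, so the program can answer it from a table. The true run therefore defines a list $e_1,\dots,e_m$ of distinct edges, which does not depend on $S$.

In Line~\ref{run} of Algorithm~\ref{mainalg}, run the program and answer its calls by \textsc{Step}. Count each of its instructions as one more unit of work, and keep an undo log. Pause when the work reaches $W$, or when the program halts or attempts an illegal instruction. If the round made any calls, check them as before. If a wrong guess is found on $e_t$, rewind the program to that call and give it the correct answer. If none is found but $t_2<t_1$, rewind it to just after the call on $e_{t_2}$. Otherwise keep the whole round. As in Lemma~\ref{correct}, the retained part is always a prefix of the true run. We stop when that part halts.

Each round still takes $\Ot(W)$ time. In the proof of Lemma~\ref{rounds}, only the count of rounds of the third kind changes, by an additional $O(T/W)$. For all outcomes of the random choices, at most $n^2$ rounds retain a call, and $O(1+T/W)$ rounds retain none. So the expected number of rounds is $O(g\log n+T/W)$, which gives the bound.
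\end{proof}

This simulation relies on rewinding the program. It is not an online data structure whose answers are final when given.

\end{document}
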